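# Quantum Error Correction with an Optimal Number of Microlens Array Shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many moves a microoptical neutral-atom processor needs for one round of quantum error correction. The processor has a static trap array and a switchable second array that can only be translated as a whole. We construct quantum low-density parity-check codes of length $n$, constant rate and distance $\Omega(n/\log n)$ whose syndrome is measured with $O(n)$ atoms, $O(n)$ gates and $(2+o(1))\ln n/\ln\ln n$ translations. Earlier schedules for constant-rate codes of polynomial distance use of order $\log n$ moves. A lower bound for all stabilizer codes shows that the new count is optimal, including the factor 2. We also find, to leading order, how many translations are saved by additional gates.

## I. Introduction

Large quantum computations require error correction, and the repeated measurement of error syndromes is a large part of their cost. Quantum low-density parity-check (LDPC) codes can protect a number of logical qubits proportional to the number of physical ones [1,2], but their checks connect distant qubits. Neutral atoms are attractive for these codes because such connections can be made by moving the atoms [3].

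Buchkremer *et al.* [4] proposed a processor based on microlens arrays. One array of foci stores the qubits, and a second is displaced against it to bring atoms together for gates. Addressable arrays [5], switching of individual lenses and transport with a second array [6], and registers of 1024 atoms [7] have since been realized. The elementary motion in this architecture is a **rigid shift**, in which any number of selected atoms move by one common vector. Each shift requires two transfers between traps, which take time and cause errors. The number of shifts per round of error correction is therefore a basic measure of scalability.

## II. Microoptical Elements for Quantum Error Correction

The best general schedules use logarithmically many moves. Xu *et al.* [3] measure constant-rate hypergraph product codes of distance $\Theta(\sqrt n)$ with $O(\log n)$ moves of acousto-optic deflectors. With site-selective transfers, $O(\log n)$ moves realize any permutation of $n$ atoms, and this is optimal for general permutations [8]. Zhou *et al.* [9] recently obtained $O(\log n_a+\log l)$ moves for lifted product codes with seed size $n_a$ and lift size $l$, which is again of order $\log n$.

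A constant number of moves suffices for codes with only a few distinct displacements [9,10], and efficient schedules exist for particular finite codes [11]. To our knowledge, no schedule with $o(\log n)$ moves was known for codes of constant rate and polynomial distance. Existing lower bounds concern hardware with fixed connections [12,13].

Here we show that the logarithm can be beaten. With a bounded number of gates per logical qubit, the least number of shifts that supports distance $d$ is

$$T=(2+o(1))\,\frac{\ln d}{\ln\ln d}.\tag{1}$$

In so few shifts an atom can reach only $2^T=d^{\,o(1)}$ sites, so the schedule cannot rely on general routing. The code is instead built from subset sums of a short list of vectors. The code parameters themselves are not new [1,2,14]. The new results are the schedule, the connectivity that permits it, and the matching lower bound.

## III. Setup

The static traps form the lattice $\mathbb Z^2$. Each site holds at most one atom, and each atom carries one qubit. A **shift** by $v\in\mathbb Z^2$ moves a chosen set of atoms, the mask, by $v$, so that all atoms again occupy distinct sites. Physically, the masked atoms are transferred to the second array, whose image is translated by a deflector. Paths along half-integer lines avoid all static traps.

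Single-atom gates, measurements, resets and classical communication are free. Two-qubit gates act on atoms whose coordinates each differ by at most a fixed range $r\ge1$. Shift vectors, masks and gates may all depend on earlier measurement outcomes.

A **syndrome cycle** for an $[[n,k,d]]$ stabilizer code starts with $n$ data atoms in an arbitrary state and finitely many ancillas in $|0\rangle$. It performs the projective measurement of all stabilizer generators, up to a known Pauli operator. We write $T$ for the largest number of shifts and $G$ for the largest number of two-qubit gates in any run.

**Theorem 1.** Every syndrome cycle for a code with $k\ge1$ and $d\ge2$ satisfies

$$k\,(d/r^2)^{1/(T+2)}\le 38\,G\sqrt{T+2}.\tag{2}$$

**Theorem 2.** Fix $R_0<1$, and let $g=g(n)\ge1$ be an integer with $\ln g=o(\sqrt{\ln n})$. There is an infinite family of CSS codes with $k\ge R_0n$, $d=\Omega(n/\log n)$, and bounded check weights and qubit degrees. Their syndrome cycle uses $r=1$, an area of $O(gn)$ sites, $G=O(gn)$ gates, and

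$$T\le(1+o(1))\,\frac{\ln n}{\ln\!\big(g\sqrt{\ln n}\big)}.\tag{3}$$

The two bounds match. If $G\le cgk$ for a constant $c$, Eq. (2) gives

$$(T+2)\ln\!\big(38cg\sqrt{T+2}\big)\ge\ln(d/r^2).$$

Treating the cases $T+2\ge\ln d$ and $T+2<\ln d$ separately, we obtain

$$T\ge(1-o(1))\,\frac{\ln d}{\ln\!\big(g\sqrt{\ln d}\big)}.$$

The codes of Theorem 2 have $\ln d=(1-o(1))\ln n$ and so attain this bound. Setting $g=1$ gives Eq. (1).

## IV. Minimum Number of Shifts

To prove Theorem 1, we divide the atoms into small groups that few gates connect. The entropy step follows Baspin, Fawzi and Shayeghi [12], and the use of Schmidt ranks on a single run follows Chu [13].

Start with all atoms in $|0\rangle$, and measure all ancillas at the end. Fix one run of nonzero probability, resolving every operation into a single Kraus operator. The shift vectors $v_1,\dots,v_T$ and the gates are now fixed, where we pad the list with zero vectors if necessary. The data end in a pure state in a joint eigenspace of the stabilizers. This eigenspace is itself an $[[n,k,d]]$ code.

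Consider any partition of the atoms into groups of fewer than $d$ atoms, and let $X$ gates join different groups. Such a gate multiplies the Schmidt rank between each of its two groups and their complements by at most 4. No other operation increases these ranks. The final entropies of the groups, in bits, therefore sum to at most $4X$.

On fewer than $d$ data qubits, every code state has the same marginal as the maximally mixed code state, whose entropy is $k$. Subadditivity gives

$$k\le4X.\tag{4}$$

Put $m=T+2$ and $y=(d/r^2)^{1/m}$. If $y<2$, the partition into single atoms gives $ky\le8G$, which proves Eq. (2). Otherwise let $R=\lfloor y\rfloor$, so that $R\ge2y/3$ and $R\ge2$.

Define the linear map $\Phi:\mathbb Z^m\to\mathbb Z^2$ by

$$\Phi(u)=\sum_{t=1}^T u_tv_t+(u_{T+1},u_{T+2}).$$

If two atoms take part in a gate, their *initial* positions differ by $\Phi(\epsilon)$ for some $\epsilon\in\{-1,0,1\}^T\times\{-r,\dots,r\}^2$. We choose the partition at random, using the sine profile known from the theory of "spherical cubes" [15].

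Let $\psi_R(j)=\sqrt{2/R}\,\sin(\pi j/R)$ for integers $0\le j\le R$, and zero otherwise. This is a unit vector with $\sum_j\psi_R(j)\psi_R(j+1)=\cos(\pi/R)$. Its distance from its unit translate is therefore at most $\pi/R$. By the triangle inequality, the same bound holds for $\psi_{rR}$ and its translates by up to $r$. Set

$$\Psi=\psi_R^{\otimes T}\otimes\psi_{rR}^{\otimes2},\qquad \Psi_\epsilon(u)=\Psi(u+\epsilon).$$

The overlap $\langle\Psi,\Psi_\epsilon\rangle$ is a product of $m$ numbers in $[0,1]$, each at least $1-\pi^2/2R^2$. Hence $\|\Psi-\Psi_\epsilon\|\le\pi\sqrt m/R$. By the Cauchy–Schwarz inequality, the probability distributions $\Psi^2$ and $\Psi_\epsilon^2$ differ in total variation by at most

$$\delta=\pi\sqrt m/R.$$

For an atom starting at $x$, let $\mu_x$ be the distribution of $x+\Phi(U)$, where $U$ has distribution $\Psi^2$. Applying a map cannot increase total variation. For two gate partners, $\mu_x$ and $\mu_{x'}$ thus differ by at most $\delta$.

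We sample all the $\mu_x$ jointly [16]. Draw independent pairs $(z_1,h_1),(z_2,h_2),\dots$, with $z_i$ uniform on the union of the supports and $h_i$ uniform on $[0,1]$. The atom from $x$ receives the label $z_i$ of the first pair with $h_i<\mu_x(z_i)$. Atoms with equal labels form a group.

The group with label $z$ lies in $z-\Phi(\operatorname{supp}\Psi)$, so it has fewer than $r^2R^m\le d$ atoms. The first pair accepted by either of two gate partners is accepted by both with probability

$$\frac{\sum_z\min(\mu_x(z),\mu_{x'}(z))}{\sum_z\max(\mu_x(z),\mu_{x'}(z))}\ge1-2\delta.$$

Some partition therefore has $X\le2\delta G$. Equation (4) gives $k\le8\pi G\sqrt m/R\le12\pi G\sqrt m/y$. Since $12\pi<38$, Theorem 1 follows. ∎

## V. Multiple Displacements

We now turn to Theorem 2. The first step is to generate enough displacements for an expander graph from very few shift vectors. Fix $\lambda\in(0,1)$, and let $Q$ be a large integer with $\ln g=o(\sqrt{\ln Q})$. Put $q=g+1$ and

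$$\varphi(y)=\Big|\frac1q\sum_{c=0}^{g}e^{2\pi icy}\Big|=\Big|\frac{\sin\pi qy}{q\sin\pi y}\Big|.$$

**Lemma 1.** There are integers $v_1,\dots,v_\tau\ge0$ with

$$\tau\le(1+o(1))\frac{\ln Q}{\ln(q\sqrt{\ln Q})},\qquad\sum_t\sqrt{v_t}=O(\sqrt Q),$$

such that $\prod_t\varphi(v_tj/Q)\le\lambda$ for every integer $j\not\equiv0\pmod Q$.

*Proof.* We first show that, for $|y|\le1/2$ and $u=q|y|$,

$$\varphi(y)\le(1+u^2)^{-1/2}.\tag{5}$$

There are three cases.

- For $u\le1/2$, $\varphi$ is the mean of $\cos z$ over $z=2\pi(c-g/2)y$. Here $|z|\le\pi/2$, so $\cos z\le1-z^2/3$. The mean of $z^2$ is $\pi^2y^2(q^2-1)/3\ge\pi^2u^2/4$. Thus $\varphi\le1-u^2/2$.
- For $1/2\le u\le1$, we have $\varphi\le1/[q\sin(\pi/2q)]\le1/\sqrt2$.
- For $u\ge1$, we have $\varphi\le1/(2u)$.

Each of these bounds implies Eq. (5).

Let $p$ be the smallest positive integer with $(\lambda^2q\sqrt p/13)^p>Q$, and put $p_0=\ln Q/\ln(q\sqrt{\ln Q})$. Since $\ln(q\sqrt{p_0})=(1-o(1))\ln(q\sqrt{\ln Q})$, we have $p\le(1+o(1))p_0$. Set $L=\lfloor Q/p^2\rfloor$, and fix $K$ with $0.9^K\le\lambda$. The list consists of two parts:

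- $K$ copies of every power of two in $[1,qp]\cup[L/4,Q]$;
- $p$ independent uniform elements of $\{0,\dots,L-1\}$.

The first part has $O(\log qp)=o(\sqrt{\ln Q})=o(p_0)$ entries. Its square roots sum to $O(\sqrt Q)$, and those of the second part sum to at most $p\sqrt L\le\sqrt Q$.

By symmetry we may take $\theta=j/Q\in[1/Q,1/2]$. Some power $2^i\ge1$ satisfies $1/4<2^i\theta\le1/2$, and Eq. (5) gives $\varphi(2^i\theta)<0.9$. If $\theta>1/(qp)$ or $\theta<1/L$, this power belongs to the list, and the product is at most $\lambda$.

It remains to treat $1/L\le\theta\le1/(qp)$. Let $F$ be the function of period 1 that equals $(1+q^2y^2)^{-p}$ for $|y|\le1/2$. Then $\varphi^{2p}\le F$ and

$$\int_{-1/2}^{1/2}F\,dy\le\int_{-\infty}^{\infty}\frac{dy}{1+pq^2y^2}=\frac{\pi}{q\sqrt p}.$$

On each unit interval centered at an integer, $F$ is unimodal and at most 1. Its sum over the multiples of $\theta$ in that interval is thus at most $1+\pi/(\theta q\sqrt p)$. The points $v\theta$ with $0\le v<L$ meet at most $L\theta+2\le3L\theta$ such intervals. For uniform $v$, therefore,

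$$\mathbb E\,\varphi(v\theta)^{2p}\le3\theta+\frac{3\pi}{q\sqrt p}<\frac{13}{q\sqrt p}.$$

By Markov's inequality, the product over the random entries exceeds $\lambda$ with probability at most

$$\lambda^{-2p}\Big(\frac{13}{q\sqrt p}\Big)^p<\frac1Q.$$

A union bound over $j$ completes the proof. ∎

In particular, $\sum_tv_t\le CQ$ for some integer constant $C$.

Let $\Gamma=\mathbb Z_Q^2$ and $M=Q^2$. Consider the random displacement

$$\gamma=\Big(\sum_tc_tv_t,\ \sum_tc_t'v_t\Big)\bmod Q,\tag{6}$$

with independent coefficients uniform in $\{0,\dots,g\}$. Lemma 1 gives $|\mathbb E\chi(\gamma)|\le\lambda$ for every nontrivial character $\chi$ of $\Gamma$.

As in Ref. [17], a logarithmic number of samples suffices. Let $D=\Theta(\log Q)$ be the smallest perfect square exceeding $4\lambda^{-2}\ln4M$, and draw $D$ independent samples. Apply Hoeffding's inequality to the real and imaginary parts of $\chi(\gamma)$. The sample mean deviates from its expectation by more than $\lambda$ with probability at most $4e^{-D\lambda^2/4}<1/M$. We can therefore fix $\gamma_1,\dots,\gamma_D$ of the form (6) with

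$$\Big|\frac1D\sum_i\chi(\gamma_i)\Big|\le2\lambda\qquad\text{for all }\chi\ne1.\tag{7}$$

The zig-zag product [18] now reduces the degree to a constant. Write $[D]=\{1,\dots,D\}$, identify permutations with their matrices, and let $J$ project onto the constant functions on $[D]$. For square $D$, the Margulis–Gabber–Galil graph provides eight permutations of $[D]$ whose mean $P_0$ satisfies $\|P_0-J\|\le5\sqrt2/8<1$ [19]. For any sufficiently large constant $w$, the $8^w$ products of length $w$ have a mean $P=P_0^w$ with $\|P-J\|\le\lambda$.

Let these products act on the second coordinate of $\Gamma\times[D]$, and put $\sigma(x,i)=(x+\gamma_i,i)$. Each ordered pair $(\pi_1,\pi_2)$ of products gives a permutation $\pi_1\sigma\pi_2$. Call these permutations $\alpha_1,\dots,\alpha_\Delta$, where $\Delta=64^w$. Their mean is $\bar\alpha=P\sigma P$.

We Fourier transform over $\Gamma$. In a nontrivial sector, Eq. (7) gives

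$$\|P\sigma P\|\le\|J\sigma J\|+2\|P-J\|\le4\lambda.$$

In the trivial sector, $\bar\alpha=P^2$ and $\|P^2-J\|\le\lambda^2$. If $\Pi$ projects onto the constant functions on $\Gamma\times[D]$, we conclude that

$$\|\bar\alpha-\Pi\|\le4\lambda.\tag{8}$$

Each $\alpha_a$ maps $(x,i)$ to $(x+\gamma_{i'},i'')$, where $i'$ and $i''$ depend only on $a$ and $i$.

## VI. High-Rate Codes

We use the quantum Tanner construction of Leverrier and Zémor [2] on a complex built from abelian lifts, as in Ref. [14]. The distance argument adapts the local minimization of Refs. [2,20]. We give it in full because our graphs are not Ramanujan graphs.

Call a pair $(C_1,C_2)$ of binary codes of length $\Delta$ **$\kappa$-product-expanding** if it has the following property. Suppose a matrix $Y$ is the sum of a matrix with columns in $C_1$ and a matrix with rows in $C_2$. Then it has such a decomposition with at most $|Y|/(\kappa\Delta)$ nonzero columns and rows in total, where $|Y|$ is the Hamming weight.

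We use Theorem 1 of Kalachev and Panteleev [21], which was also proved in Ref. [20]. For every $\beta\in(0,1)$ there is $\kappa>0$ such that independent uniformly random codes of dimensions at most $(1-\beta)\Delta$ are $\kappa$-product-expanding with probability tending to one as $\Delta\to\infty$.

Choose $\beta\le1/4$ to be a power of $1/2$ with $(1-2\beta)^2\ge R_0$. Take the corresponding $\kappa\le1$, and set $\lambda=\kappa/16$. For a sufficiently large constant $w$, the quoted theorem gives codes with $\dim C_1=\beta\Delta$ and $\dim C_2=(1-\beta)\Delta$ such that both $(C_1,C_2)$ and $(C_1^\perp,C_2^\perp)$ are $\kappa$-product-expanding. None of these constants depends on $Q$ or $g$.

On $\Omega=\Gamma\times[D]\times[D]$, with points $\omega=(x,i,j)$, let $A_a$ act as $\alpha_a$ on $(x,i)$. Let $B_b$ act as $\alpha_b$ on $(x,j)$. Since $\Gamma$ is abelian, $A_aB_b=B_bA_a$.

Take four copies $V_{00},V_{10},V_{01},V_{11}$ of $\Omega$ as vertices. An $A$-edge with label $a$ joins $\omega$ to $A_a\omega$, either from $V_{00}$ to $V_{10}$ or from $V_{01}$ to $V_{11}$. A $B$-edge with label $b$ joins $\omega$ to $B_b\omega$, either from $V_{00}$ to $V_{01}$ or from $V_{10}$ to $V_{11}$. The qubits are the squares $(\omega,a,b)$, with corners

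$$\omega\in V_{00},\quad A_a\omega\in V_{10},\quad B_b\omega\in V_{01},\quad A_aB_b\omega\in V_{11}.$$

Thus $n=MD^2\Delta^2$.

The squares at any vertex form a $\Delta\times\Delta$ matrix indexed by $(a,b)$. The squares on an $A$-edge form the same row at both of its ends, and those on a $B$-edge form the same column.

At every vertex of $V_{00}\cup V_{11}$ we place $X$ checks given by a fixed basis of $C_1\otimes C_2$. At every vertex of $V_{10}\cup V_{01}$ we place $Z$ checks given by a fixed basis of $C_1^\perp\otimes C_2^\perp$. Vertices of opposite check type share only complete rows or complete columns, so the checks commute. Weights and degrees are at most $\Delta^2$. There are $4\beta(1-\beta)n$ checks, and hence $k\ge(1-2\beta)^2n\ge R_0n$.

**Lemma 2.** The distance satisfies $d\ge\kappa^2\Delta MD/8=\Omega(n/\log n)$.

*Proof.* Let $z\in\mathbb F_2^n$ describe an $X$ operator that commutes with all $Z$ checks and is not a stabilizer. At every vertex of $V_{10}\cup V_{01}$, its matrix is a sum of columns from $C_1$ and rows from $C_2$. Choose the decompositions provided by product expansion.

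Every edge has exactly one end in $V_{10}\cup V_{01}$. We have therefore assigned a word of $C_2$ to each $A$-edge and a word of $C_1$ to each $B$-edge. At most $2|z|/(\kappa\Delta)$ edges are **active**, meaning that their word is nonzero. The assignment is **balanced**: on every square, the entries from its four edges sum to zero. The word $z$ is recovered by summing the two entries at each square's $V_{10}$ corner.

At any vertex we may take $W\in C_1\otimes C_2$ and add its rows to the incident $A$-edges and its columns to the incident $B$-edges. This preserves balance. It leaves the recovered word unchanged at a vertex of $V_{10}\cup V_{01}$, and changes it by an $X$ stabilizer at a vertex of $V_{00}\cup V_{11}$.

Among all assignments reachable in this way, choose one with the fewest active edges. Let $f(u)$ count the active edges at vertex $u$. Since $z$ is not a stabilizer, $f\ne0$. Also

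$$|\operatorname{supp}f|\le\frac{4|z|}{\kappa\Delta}.\tag{9}$$

Let $Y_u$ be the matrix obtained by summing the edge words at $u$. Any two decompositions of $Y_u$ into columns and rows differ by an element of $C_1\otimes C_2$. Minimality and product expansion therefore give $\kappa\Delta f(u)\le|Y_u|$.

By balance, a square on which $Y_u$ is nonzero has an active edge among its two edges away from $u$. Write $u_a$ and $u^b$ for the neighbors of $u$ along its $A$- and $B$-edges. Counting these squares gives

$$\kappa f(u)\le\frac1\Delta\sum_af(u_a)+\frac1\Delta\sum_bf(u^b)=(P_Af)(u)+(P_Bf)(u),\tag{10}$$

where $P_A$ and $P_B$ are the normalized adjacency operators of the two edge types.

Each of these operators is a direct sum of bipartite blocks with $MD$ vertices per side and biadjacency matrix $\bar\alpha$. If $f_1,f_2$ are the restrictions of $f$ to the two sides of a block, Eq. (8) bounds its contribution to $\langle f,P_Af\rangle$ by

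$$\frac{2(\sum f_1)(\sum f_2)}{MD}+8\lambda\|f_1\|\|f_2\|\le\Big(\frac{|\operatorname{supp}f|}{2MD}+4\lambda\Big)\big(\|f_1\|^2+\|f_2\|^2\big).$$

The same holds for $P_B$. Multiplying Eq. (10) by $f(u)$ and summing yields

$$\kappa\le\frac{|\operatorname{supp}f|}{MD}+8\lambda.$$

Thus $|\operatorname{supp}f|\ge\kappa MD/2$, and Eq. (9) gives $|z|\ge\kappa^2\Delta MD/8$. For $Z$ operators, exchange the two pairs of vertex classes and use the dual codes. ∎

## VII. Integration

It remains to place the code in the trap array. We start from the usual circuit with one check atom per generator, in which all $X$-check gates precede all $Z$-check gates. It has a bounded number of CNOT layers, which can be chosen invariant under $\Gamma$.

Group the atoms into **clusters** labeled by $x\in\Gamma$. The square $((x,i,j),a,b)$ and the checks at the vertices $(x,i,j)$ belong to cluster $x$. Atoms related by a translation in $\Gamma$ form a **species**. The CNOT gates likewise fall into $O(D^2)$ types.

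A gate of a given type joins a data atom in cluster $x$ to a check atom in cluster $x+\eta$. The offset $\eta$ is a sum of at most two of the $\gamma_i$. It therefore has the form (6), with coefficients $c_t,c_t'\in\{0,\dots,2g\}$.

We perform these gates through Bell pairs, an established method for distant checks [22]. For every gate type, each cluster receives $2g$ pairs of link atoms $(e_\nu,e_\nu')$, with $\nu=1,\dots,2g$. A cluster then holds $N_c=O(gD^2)$ atoms.

The clusters tile a $Q\times Q$ grid of squares of side $s$, where $s$ is a power of two and $N_c\le s^2/4<4N_c$. Each species has its own home position in the cluster, with both coordinates even. We reserve an empty margin of $CQ$ clusters to the right and above. The total area is $O(Q^2s^2)=O(gn)$.

**Gates within clusters.** By Beneš's theorem [23], any permutation of the $s^2/4$ home sites is a product of $2\log_2(s^2/4)-1$ stages. Each stage exchanges selected pairs of sites that differ in one binary digit of one coordinate, and each digit is used at most twice.

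A stage with pair separation $h$ takes three shifts. Move the first members of the pairs by $h+(1,1)$ onto the empty odd sites. Move the second members by $-h$. Finally, move the first members by $-(1,1)$.

We can thus place all partners of a gate layer on consecutive home sites. One further shift makes them nearest neighbors. After the gates, we reverse the motion. A layer of gates within clusters therefore costs $O(\log N_c)$ shifts, executed in all clusters at once.

**The cycle.** There are five steps.

1. Prepare each pair $(e_\nu,e_\nu')$ in a Bell state within its cluster.

2. For $t=1,\dots,\tau$, shift by $(sv_t,0)$. For every gate type, the mask contains the species $e_\nu'$ with $\nu\le c_t$. Then perform the shifts $(0,sv_t)$, selecting those with $\nu\le c_t'$. All gate types share these $2\tau$ shifts.

3. Repeat $C$ times: shift all atoms to the right of the original grid by $(-sQ,0)$. Then do the same vertically. This reduces all cluster coordinates modulo $Q$.

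4. Within every cluster and for every gate type, perform Bell measurements on $(e_\nu',e_{\nu+1})$ for $\nu<2g$.

5. Run the check circuit, using the resulting Bell pairs for its CNOT gates, and measure the check atoms.

No collision occurs in steps 2 and 3. Different species occupy different positions within a cluster, and atoms of one species always have distinct cluster coordinates modulo $Q$.

For each gate type, the displacements of $e_1',\dots,e_{2g}'$ add up to $\eta$. After step 4, the atom $e_1$ in cluster $x$ therefore shares a known Bell state with $e_{2g}'$ in cluster $x+\eta$. Such a pair implements the required CNOT, up to a known Pauli operator, with one local CNOT and one measurement at each end [24]. Resetting the ancillas restores the initial layout.

The cycle has a bounded number of gate layers and $O(MN_c)=O(gn)$ gates. Its number of shifts is

$$T=2\tau+2C+O(\log N_c).$$

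Here $\ln n=(2+o(1))\ln Q$ and $\log N_c=o(\sqrt{\ln n})$. Lemma 1 now gives Eq. (3), which completes the proof of Theorem 2. ∎

For $g=1$, the schedule has several features that suit microoptics.

- Apart from the half-plane masks of step 3, every mask repeats from cluster to cluster. Pattern selection for transport thus needs only $O(\log^2n)$ independent switches.
- Every atom takes part in a bounded number of gates, and the data atoms take part in only $O(\log\log n)$ shifts. All operations are Clifford operations, so the measurements can be deferred to one final readout.
- At bounded acceleration, a shift by $v$ takes time $O(\sqrt{|v|})$. Lemma 1 and the geometric sequence of Beneš separations give a total transport time $O(\sqrt{sQ})=O(n^{1/4})$. This is the scaling of Ref. [3], so the smaller number of moves costs no more than a constant factor in travel time.

The move count also applies to crossed acousto-optic deflectors. If the clusters are laid out as strips two sites high, every mask is a product of a set of rows and a set of columns. The transport-time estimate above refers to square clusters.

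## VIII. Conclusion

The two-array processor of Ref. [4] can measure the complete syndrome of a constant-rate LDPC code of almost linear distance with $(2+o(1))\ln n/\ln\ln n$ rigid shifts. No stabilizer code of comparable distance can do better to leading order with a bounded number of gates per logical qubit. With $O(g)$ gates per logical qubit and $\ln g=o(\sqrt{\ln d})$, the optimum becomes $(1+o(1))\ln d/\ln(g\sqrt{\ln d})$. In particular, a bounded number of shifts and $O(k)$ gates can support only bounded distance.

These results are asymptotic. The constants in the construction are large, and we claim no advantage over the finite codes of Ref. [11] at present array sizes. The lower bound concerns complete cycles that start with unentangled ancillas, and it does not cover moves that stretch the array. Transport errors on the link atoms accumulate with $T$, so we do not claim a size-independent threshold for the error per shift.
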